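\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\roi}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gh}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gpb}{\overline{\mathfrak{p}}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\Et}{\widetilde{E}}
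\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\res}{\mathrm{res}}

\begin{document}

\title[Hecke $L$-values modulo $\ell$ in $\Z_p^2$-extensions]{Hecke $L$-values modulo $\ell$ and $\Z_p^2$-extensions of imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fix distinct primes $\ell$ and $p$ and an imaginary quadratic field $K$. When $p$ splits in $K$, we prove that a critical Hecke $L$-value of type $(-k,0)$ is non-zero modulo $\ell$ for at least half of its twists by characters of the $\Z_p^2$-extension of $K$, ordered by conductor. Here $\ell$ is split or $\ell\geqslant k$. The proof rests on an almost linear zero estimate for sums of elliptic functions on torsion subgroups.

For $p$ of any splitting type, and $\ell$ prime to the order of the ray class group $G_n$ of conductor $p^n$, we obtain non-vanishing modulo $\ell$ for $\gg|G_n|^{7/8}$ characters of $G_n$.
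\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ and $p$ be distinct primes. The growth of the $\ell$-part of a class group or a Selmer group along a $p$-adic tower is governed by the residues modulo $\ell$ of twisted $L$-values. One expects these residues to be non-zero for nearly every twist, unless a functional equation forces them to vanish.

For Dirichlet $L$-values and the cyclotomic $\Z_p$-extension, this is a theorem of Washington \cite{Was78}, of which Sinnott \cite{Sin87} gave a proof using rational functions. Over an imaginary quadratic field $K$, Lamplugh \cite{Lam15} proved an analogue for the $\Z_p$-extension ramified at a single split prime, and Tanaka \cite{Tan26} has recently extended it to general critical Hecke characters. Anticyclotomic twists were studied by Hida \cite{Hid04}, Finis \cite{Fin06} and Hsieh \cite{Hsi12}. For cyclotomic twists of weight two newforms, He and Yan \cite{HY26} treat $p=2,3$.

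Much less is known when the tower has rank greater than one. The first case is the $\Z_p^2$-extension of $K$, where Kundu and Lei \cite{KL} proved non-vanishing modulo $\ell$ on a Zariski dense set of characters. Hida's results in higher rank have the same form. A Zariski dense set can have density zero, and these theorems leave open whether a positive proportion of the twists are non-zero modulo $\ell$. The difficulty is that the Galois group of a finite field is procyclic, so that Sinnott's averaging over conjugates reaches only one of the two variables.

Here we answer this question for split $p$, with a proportion that depends neither on $K$ nor on the two primes. We also give a lower bound for the number of non-vanishing twists of conductor $p^n$ for every $p$. We do not prove the stronger expectation that the proportion is one (see Remark \ref{r:open}).

\subsection{Positive density in the \texorpdfstring{$\Z_p^2$}{Zp2}-extension}

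Fix an embedding $\overline{\Q}\hookrightarrow\overline{\Q}_\ell$, inducing a prime $\gl$ of $K$. Let $\varphi$ be a Hecke character of $K$ of infinity type $(-k,0)$, $k\geqslant1$, and conductor prime to $\gl$. We assume that $\ell$ splits in $K$ or that $k\leqslant\ell$. For a finite order character $\chi$ unramified outside $p$, we write
\begin{equation*}
\cL(\chi)=\frac{(k-1)!\,L(\varphi\chi,0)}{\Omega^k},
\end{equation*}
where $\Omega$ is a CM period normalized at $\gl$ and the Euler factors at $p$ are removed (see Definition \ref{d:L}). Let $\Gamma\cong\Z_p^2$ be the Galois group of the $\Z_p^2$-extension of $K$. In Section \ref{s:density} we prove the following (see Theorem \ref{t:cone} and Corollary \ref{c:density}):

\begin{theorem}\label{t:A}
Suppose that $p$ splits in $K$ as $\gp\gpb$, and let $\varepsilon>0$. There is a constant $c$ such that $\cL(\chi)$ is an $\ell$-adic unit for every finite order character $\chi$ of $\Gamma$ whose conductor $\gp^n\gpb^m$ satisfies
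\begin{equation*}
\max(n,m)\geqslant(3+\varepsilon)\min(n,m)+c.
\end{equation*}
In particular, if the characters of $\Gamma$ are ordered by the norm of the conductor, those for which $\cL(\chi)$ is a unit have lower density at least $1/2$.
\end{theorem}

There is no condition on the class number of $K$, and the primes $2$ and $3$ are allowed for both $p$ and $\ell$. Through Katz's $\ell$-adic measure, the theorem has a consequence for class groups, which we give in Corollary \ref{c:class}.

The proof starts from Sinnott's method, in the elliptic form due to Gillard \cite{Gil85}, Schneps \cite{Sch87} and Lamplugh. If $\cL(\chi)$ is not a unit, one obtains a relation
\begin{equation*}
g_1(\eta_1t)+\dots+g_r(\eta_rt)=0
\end{equation*}
on a large $\gp$-power torsion subgroup of an elliptic curve over $\overline{\F}_\ell$, where the $\eta_i$ are $\gp$-adic endomorphisms. In rank one the functions $g_i$ have bounded degree, and Zariski density gives a contradiction. In rank two their degrees grow with $\chi$. In Section \ref{s:zero} we rule out such a relation as soon as the subgroup is slightly larger than the cosets that contain the poles, whatever the value of $r$ (Theorem \ref{t:zero}). To do so we construct a divisor on an auxiliary abelian variety that separates one pole from all the others, and then apply the residue theorem.

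\subsection{Characters of conductor \texorpdfstring{$p^n$}{pn}}

Theorem \ref{t:A} says nothing about the conductors $p^n$, which are the only ones available when $p$ is inert. Let $G_n$ be the ray class group of $K$ of conductor $p^n$. Its order is a constant multiple of $p^{2n}$ for large $n$. In Section \ref{s:balanced} we prove (see Theorem \ref{t:balanced}):

\begin{theorem}\label{t:B}
Let $p$ be split, inert or ramified in $K$, and suppose that $\ell$ does not divide the orders of the groups $G_n$. There is a constant $C>0$ such that, for all large $n$, the value $\cL(\chi)$ is an $\ell$-adic unit for at least $C|G_n|^{7/8}$ characters $\chi$ of $G_n$.
\end{theorem}

For comparison, the conjugates of a single non-vanishing twist account for at most a constant times $|G_n|^{1/2}$ characters. The exponent $1/2$ is also the limit of the bound of Burungale and Sun \cite{BS20} for Dirichlet characters of prime conductor. Our gain comes from the fact that a short arc of a one-parameter subgroup of $(\roi_K/p^n)^\times$ has many multiplicative translates that are also additive translates.

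\section{Hecke \texorpdfstring{$L$}{L}-values and elliptic functions}\label{s:L}

This section expresses $\cL(\chi)$ as a sum of values of elliptic functions and reduces that sum modulo $\ell$. The material is classical, and we arrange it so that the functions do not depend on $\chi$.

\subsection{Notations}

Fix embeddings of $\overline{\Q}$ into $\C$ and into $\overline{\Q}_\ell$. The words \textit{integral} and \textit{unit} refer to the second one, and a tilde denotes reduction to $\overline{\F}_\ell$. Let $K\subset\overline{\Q}$ be imaginary quadratic, with ring of integers $\roi$, class number $h$ and unit group $\mu_K$, and let $\gl$ be the prime above $\ell$ given by the embedding. For a prime $p\neq\ell$ we put $\roi_p=\roi\otimes\Z_p$ and $U_j=1+p^j\roi_p$. Let $G_n$ be the ray class group of conductor $p^n$, let $G=\varprojlim G_n$, and let $\Gamma\cong\Z_p^2$ be the maximal torsion-free quotient of $G$. Characters of $G$ will always have finite order. For such a character $\chi$ we put $\chi(x)=\chi(x\roi)$ for $x\in\roi$ prime to $p$, and extend this to $\roi_p^\times$ by continuity.

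Let $E$ be an elliptic curve over a number field with $E(\C)\cong\C/\roi$ and good reduction at the chosen place above $\ell$. Choose a differential $\omega$ generating the invariant differentials of the smooth model, and write its period lattice as $\Omega\roi$. Thus $\Omega$ is determined up to a unit. We denote by $\partial$ the invariant derivation dual to $\omega$, and by $\Et$ the reduction of $E$ over $\overline{\F}_\ell$.

The curve $\Et$ is ordinary exactly when $\ell$ splits in $K$. An element $\beta\in\roi$ acts separably on $\Et$ if and only if $\beta\notin\gl$, and its dual isogeny is $\overline{\beta}$. If $\gc$ is prime to $\gl$, reduction identifies $E[\gc]\cong\roi/\gc$ with $\Et[\gc]$.

Let $\varphi$ be a Hecke character of $K$ with
\begin{equation*}
\varphi(\beta\roi)=\beta^{-k}\varphi_{\mathrm{fin}}(\beta),
\end{equation*}
where $k\geqslant1$ and $\varphi_{\mathrm{fin}}$ is a character modulo the conductor of $\varphi$. We assume throughout that
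\begin{equation}\label{e:hyp}
\text{the conductor of $\varphi$ is prime to $\gl$, and either $\ell$ splits in $K$ or $k\leqslant\ell$.}
\end{equation}
Fix $f\in\roi$ prime to $p\gl$ and $c_0\geqslant2$ such that the conductor of $\varphi$ divides $fp^{c_0}$. Note that $\varphi$ may be ramified at $p$.

\begin{definition}\label{d:L}
For a character $\chi$ of $G$ we put
\begin{equation*}
\cL(\chi)=\frac{(k-1)!\,L_{fp}(\varphi\chi,0)}{\Omega^k},
\end{equation*}
where the subscript means that the Euler factors at the primes dividing $fp$ are omitted.
\end{definition}

In the introduction, $f$ is taken to be divisible only by primes at which $\varphi$ ramifies. Constants may depend on $K,\ell,p,\varphi,f$ and on the auxiliary choices made below, but never on $\chi$.

\subsection{Eisenstein functions}

For a lattice $L\subset\C$ let
\begin{equation*}
E_k(z,L)=(k-1)!\sum_{w\in L}(z+w)^{-k}|z+w|^{-2s}\Big|_{s=0}.
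\end{equation*}
Fix a set $\cB$ of integral ideals prime to $6\ell pf$ that represents the class group and contains $\roi$. Fix also a non-unit $\alpha\in\roi$ prime to $6\ell pf$. For $\gb\in\cB$ we define
\begin{equation*}
F_\gb(z)=N(\alpha)E_k(z,\Omega\gb^{-1})-\alpha^kE_k(\alpha z,\Omega\gb^{-1}).
\end{equation*}
This is a rational function on $E$. More precisely, if $\Theta_\gb$ has divisor $N(\alpha)E[\gb]-E[\alpha\gb]$, then by \cite[II.3.1]{dS87} we have
\begin{equation}\label{e:dlog}
F_\gb=(-\partial)^{k-1}(\partial\Theta_\gb/\Theta_\gb).
\end{equation}

\begin{lemma}\label{l:poles}
The function $F_\gb$ reduces to a rational function $\widetilde{F}_\gb$ on $\Et$, whose poles have order at most $k$ and lie in $\Et[\alpha\gb]$. If $P\notin E[\alpha\gb]$ is killed by an ideal prime to $\gl$, then $F_\gb(P)$ is integral and reduces to $\widetilde{F}_\gb(P)$. The function $\widetilde{F}_\roi$ has a pole at every non-zero point of $\Et[\alpha]$.
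\end{lemma}

\begin{proof}
Scale $\Theta_\gb$ so that its divisor on the smooth model has no vertical component. Then $\Theta_\gb$ is invertible away from the closure of $E[\alpha\gb]$, and (\ref{e:dlog}) gives the first two assertions.

At a non-zero point of $\Et[\alpha]$, the function $\partial\widetilde{\Theta}_\roi/\widetilde{\Theta}_\roi$ has a simple pole. Applying $\partial^i$ with $0\leqslant i\leqslant\ell-1$ gives a pole of exact order $i+1$, which settles the case $k\leqslant\ell$. If $\ell$ splits, then $\partial^\ell$ is a non-zero constant multiple of $\partial$ on $\Et$, the constant being the Hasse invariant. So for $k>\ell$ the operator $\partial^{k-1}$ is a non-zero multiple of $\partial^i$ for some $1\leqslant i\leqslant\ell-1$.
\end{proof}

\begin{definition}
A \textit{modulus} for $\chi$ is an element $M=fM_p$, where $M_p\in\roi$ divides a power of $p$ and is divisible by $p^{c_0}$ and by the conductor of $\chi$. For a generator $Z$ of the $\roi$-module $E[M]$ we put
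\begin{equation*}
S(\chi,Z)=\sum_{\gb\in\cB}\ \sum_{x\in(\roi/M)^\times/\mu_K}w_\chi(\gb,x)F_\gb(xZ),
\end{equation*}
where $w_\chi(\gb,x)=\varphi(\gb)\varphi_{\mathrm{fin}}(x)\chi(\gb)\chi(x)$.
\end{definition}

The group $\mu_K$ acts freely on $(\roi/M)^\times$. Each term is $\mu_K$-invariant, because $\varphi_{\mathrm{fin}}(\zeta)=\zeta^k$ and $F_\gb(\zeta z)=\zeta^{-k}F_\gb(z)$ for $\zeta\in\mu_K$. The weights $w_\chi(\gb,x)$ are units, so $S(\chi,Z)$ is integral. For $y\in(\roi/M)^\times$ we have
\begin{equation}\label{e:generator}
S(\chi,yZ)=\varphi_{\mathrm{fin}}(y)^{-1}\chi(y)^{-1}S(\chi,Z).
\end{equation}

\begin{proposition}\label{p:criterion}
Let $\chi$ be a character of $G$ that is non-trivial on $U_{c_0}$. Then $\cL(\chi)$ is integral, and it is a unit if $\widetilde{S}(\chi,Z)\neq0$.
\end{proposition}

\begin{proof}
The integral ideals prime to $M$ in the class of $\gb$ are the $\beta\gb$, with $\beta\in\gb^{-1}$ prime to $M$ and taken modulo $\mu_K$. Sorting the $\beta$ by their class in $\gb^{-1}/M\gb^{-1}=\roi/M$, we obtain
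\begin{equation*}
\cL(\chi)=M^{-k}\sum_{\gb\in\cB}\ \sum_{x\in(\roi/M)^\times/\mu_K}w_\chi(\gb,x)E_k(x\Omega/M,\Omega\gb^{-1}).
\end{equation*}
The substitution $x\mapsto\alpha x$ then gives
\begin{equation}\label{e:smooth}
\left(N(\alpha)-(\varphi\chi)(\alpha\roi)^{-1}\right)\cL(\chi)=M^{-k}S(\chi,\Omega/M).
\end{equation}

This identity holds, with integral right-hand side, for every admissible choice of $\alpha$. Apply it first with an element $\alpha'\in\roi\cap U_{c_0}$ such that $\chi(\alpha')\neq1$ and $\alpha'\equiv1$ modulo $f$ and modulo the prime-to-$p$ part of $6\ell$. The factor on the left is then congruent to $1-\chi(\alpha')^{-1}$. This is a unit, since $\chi(\alpha')$ is a non-trivial root of unity of $p$-power order. Hence $\cL(\chi)$ is integral.

For our fixed $\alpha$, both factors on the left of (\ref{e:smooth}) are now integral. If $\widetilde{S}(\chi,Z)\neq0$, their product is a unit by (\ref{e:generator}), so each of them is a unit.
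\end{proof}

\subsection{The action of Frobenius}

Let $\F_Q\subset\overline{\F}_\ell$ be a finite field over which $\Et$, the action of $\roi$ and the functions $\widetilde{F}_\gb$ are defined. We enlarge it so that it contains the reductions of the $\varphi(\gb)$ and of the values of $\varphi_{\mathrm{fin}}$, and so that $c_1:=v_p(Q-1)\geqslant2$.

\begin{lemma}\label{l:frob}
i) We have $\widetilde{S}(\chi,Z)=0$ if and only if $\widetilde{S}(\chi^Q,Z)=0$.

ii) Suppose that $\chi$ has $p$-power order and $\widetilde{S}(\chi,Z)=0$. Let $I_\chi$ be the set of pairs $(\gb,x)\in\cB\times(\roi/M)^\times$ with $(\chi(\gb)\chi(x))^{p^{c_1}}=1$. Then for every generator $Z'$ of $\Et[M]$ we have
\begin{equation*}
\sum_{(\gb,x)\in I_\chi/\mu_K}\widetilde{w}_\chi(\gb,x)\widetilde{F}_\gb(xZ')=0.
\end{equation*}
\end{lemma}

\begin{proof}
The $Q$-power Frobenius of $\Et$ commutes with $\roi$ and is injective on points. It therefore acts on $\Et[M]\cong\roi/M$ as multiplication by some $\tau\in(\roi/M)^\times$. We get $\widetilde{S}(\chi,Z)^Q=\widetilde{S}(\chi^Q,\tau Z)$, and i) follows from (\ref{e:generator}).

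The powers of $Q$ are dense in $1+p^{c_1}\Z_p$. Hence in ii) we have $\widetilde{S}(\chi^{1+ip^{c_1}},Z')=0$ for all integers $i$. Averaging over $i$ modulo the order of $\chi$, which is invertible in $\overline{\F}_\ell$, leaves the terms indexed by $I_\chi$.
\end{proof}

\section{A zero estimate on torsion subgroups}\label{s:zero}

In this section and the next, $p$ splits in $K$ as $\gp\gpb$. The ring $\roi_\gp=\Z_p$ acts on $\Et[\gp^\infty]$. After stating the estimate, we prove a result on lattices in Section \ref{s:lattices} and a result on divisors in Section \ref{s:divisors}, and we combine them in Section \ref{s:residues}.

\subsection{Statement}

Fix $\eta_1=1,\eta_2,\dots,\eta_r\in\roi_\gp^\times$ such that each $\xi_i:=\eta_i^{-1}$ is an algebraic integer and $\eta_i\notin K$ for $i\geqslant2$. Fix also an ideal $\gh$ prime to $p\gl$.

\begin{theorem}\label{t:zero}
For every $\varepsilon>0$ there is a constant $c$ with the following property. Let $u,a,b\geqslant0$ be integers with
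\begin{equation*}
u\geqslant(1+\varepsilon)(a+b)+c,
\end{equation*}
and put $\gd=\gp^a\gpb^b\gh$. For $1\leqslant i\leqslant r$, let $y_i\in\Et[\gp^\infty]$ have order greater than $p^u$, and let $g_i$ be a rational function on $\Et$ whose poles have order at most $k$ and lie in $y_i+\Et[\gd]$. If
\begin{equation}\label{e:relation}
\sum_{i=1}^rg_i(\eta_it)=0\qquad\text{for all }t\in\Et[\gp^u],
\end{equation}
then $g_1$ is constant.
\end{theorem}

We are free to decrease $u$ and to increase $a$ and $b$ by bounded amounts, and to replace $\gh$ by $\gh^h$. We therefore assume that $h$ divides $u$, $a$ and $b$, that $\gh$ is principal, and that $u\geqslant(1+\varepsilon)(a+b)$ with $u$ as large as we like. We also assume that $y_1$ has order greater than $p^{u+c_2}$, for a constant $c_2$ fixed in Section \ref{s:residues}. Write
\begin{equation*}
T=\Et[\gp^u],\qquad q=p^u,\qquad\gp^u=\varpi\roi,
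\end{equation*}
so that $|\varpi|^2=q$. Implied constants in this section are independent of $u$, $a$, $b$ and of the $y_i$ and $g_i$.

\subsection{Lattices}\label{s:lattices}

Put $R=\sum_i\roi\xi_i\subset\roi_\gp$ and $W=KR$, and let $d=\dim_KW$. Fix a Hermitian norm $\|\cdot\|$ on $W\otimes_K\C$. For $j\geqslant0$ let $R_j=R\cap\gp^j\roi_\gp$. Since $\roi$ surjects onto $\roi_\gp/\gp^j\roi_\gp$, we have $R=\roi+R_j$.

We need the subspace theorem of Schmidt and Schlickewei in the following form \cite[Cor 7.2.5]{BG06}. Normalize the absolute values of $K$ by $|x|_\infty=|x|^2$ and $|x|_\gq=N(\gq)^{-v_\gq(x)}$. Let $\Sigma$ be a finite set of places containing $\infty$. For $v\in\Sigma$, let $L_{v,1},\dots,L_{v,e}$ be independent linear forms in $e$ variables, with coefficients in $K_v$ algebraic over $K$. Then for every $\varepsilon'>0$, all $x\in\roi^e$ outside a finite union of proper subspaces of $K^e$ satisfy
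\begin{equation}\label{e:subspace}
\prod_{v\in\Sigma}\prod_{s=1}^e|L_{v,s}(x)|_v\geqslant\Big(\max_s|x_s|_\infty\Big)^{-\varepsilon'}.
\end{equation}
Its role here is similar to that of the $p$-adic Roth theorem in \cite{Roh84}.

\begin{lemma}\label{l:subspace}
Let $\varepsilon'>0$, $1\leqslant i\leqslant r$ and $0\leqslant b\leqslant j$. Every non-zero element $\xi$ of $R_j\cap(\roi\xi_i+\gpb^bR)$ satisfies
\begin{equation*}
\|\xi\|^2\gg_{\varepsilon'}p^{\,b+(j-b)/d-\varepsilon'j}.
\end{equation*}
\end{lemma}

\begin{proof}
We prove the bound for $\xi$ in a fixed subspace $W'\subset W$, by induction on $e=\dim W'$. There is nothing to prove for $e=0$.

Choose coordinates $x_1,\dots,x_e$ on $W'$ that are integral on $R\cap W'$, and such that $x_2,\dots,x_e$ extend to linear forms on $W$ vanishing at $\xi_i$. This is possible whether or not $\xi_i$ lies in $W'$. Then $|x_s(\xi)|_{\gpb}\ll p^{-b}$ for $s\geqslant2$.

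We apply (\ref{e:subspace}) with $\Sigma=\{\infty,\gp,\gpb\}$. At $\infty$ and $\gpb$ we take the coordinates. At $\gp$ we take $x_2,\dots,x_e$ and the inclusion $W'\subset K_\gp$, which is a linear form with algebraic coefficients, all of them non-zero. The left-hand side of (\ref{e:subspace}) is then $\ll\|\xi\|^{2e}p^{-j-(e-1)b}$. Since $\|\xi\|\gg1$, outside finitely many proper subspaces of $W'$ we obtain
\begin{equation*}
\|\xi\|^{2+2\varepsilon'}\gg p^{\,b+(j-b)/e}\geqslant p^{\,b+(j-b)/d}.
\end{equation*}
This implies the bound, because the last exponent is at most $j$. The exceptional subspaces do not depend on $j$ or $b$, and the induction hypothesis applies to them.
\end{proof}

We regard elements of $K^r$ as row vectors, with the standard Hermitian norm $|\cdot|$. Let $V\subset K^r$ be the image of $\Hom_K(W,K)$ under the injection $\lambda\mapsto(\lambda(\xi_1),\dots,\lambda(\xi_r))$. No coordinate vanishes identically on $V$. For an ideal $\gc$ we define
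\begin{align*}
\Lambda&=\{\lambda\in\roi^r:\lambda_i\equiv\lambda_1\xi_i\bmod\gp^u\roi_\gp\text{ for all }i\},\\
\Lambda(i,\gc)&=\{\lambda\in V\cap\Lambda:\lambda_i\in\gc\}.
\end{align*}
Since $R=\roi+R_u$, we have
\begin{equation}\label{e:VLambda}
V\cap\Lambda=\{\lambda\in\Hom_\roi(R,\roi):\lambda(R_u)\subset\gp^u\}.
\end{equation}

\begin{lemma}\label{l:lattice}
There are $\delta>0$, depending only on $\varepsilon$ and $d$, and $\rho\ll q^{(1-\delta)/2}$ such that the following hold for all $i$ and all ideals $\gc$ dividing $\gd$.

i) The lattice $\Lambda(i,\gc)$ has covering radius at most $\rho$ in $V\otimes_K\C$, and it is generated by its vectors of length at most $3\rho$.

ii) The map $\lambda\mapsto\lambda_1$ sends $\Lambda(1,\gc)$ onto $\gc$.
\end{lemma}

\begin{proof}
For i), it is enough to bound the covering radius of the smallest lattice $\Lambda(i,\gd)$. Put $j=u-a$, and let $\varpi'$ and $\gamma$ generate $\gp^j$ and $\gpb^b$. Let $\Lambda'=\Hom_\roi(R',\roi)\subset V$, where
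\begin{equation*}
R'=R+\varpi'^{-1}R_j+\gamma^{-1}\roi\xi_i.
\end{equation*}
By (\ref{e:VLambda}) with $j$ in place of $u$, the elements of $\Lambda'$ satisfy the congruences defining $\Lambda$ modulo $\gp^j$. They also satisfy $\lambda_i\in\gpb^b$. Hence $\gp^a\gh\Lambda'\subset\Lambda(i,\gd)$.

We have $\varpi'\gamma R'\subset R_j\cap(\roi\xi_i+\gpb^bR)$ and $|\varpi'\gamma|^2=p^{j+b}$. By Lemma \ref{l:subspace}, the non-zero elements of $R'$ have squared norm $\gg p^{-j+(j-b)/d-\varepsilon'u}$. The covering radius of a lattice times the minimum of its dual is bounded in terms of the dimension \cite[Thm 2.2]{Ban93}, and the trace dual of $\Lambda'$ is a fixed scalar multiple of $R'$. Thus the squared covering radius of $\gp^a\gh\Lambda'$ is
\begin{equation*}
\ll p^a\cdot p^{\,j-(j-b)/d+\varepsilon'u}=q\cdot p^{-(u-a-b)/d+\varepsilon'u}.
\end{equation*}
As $u-a-b\geqslant\varepsilon u/(1+\varepsilon)$, we may take $\delta=\varepsilon'=\varepsilon/(2d(1+\varepsilon))$.

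To write a lattice vector as a sum of vectors of length at most $3\rho$, cut the segment joining it to $0$ into pieces of length at most $\rho$, and move each interior division point to a lattice point at distance at most $\rho$.

For ii), note that $R\cap K=\roi$ because the $\xi_i$ are algebraic integers. So $R=\roi\oplus R''$ with $R''$ projective. Lift the reduction map $R''\rightarrow\roi_\gp/\gp^u\roi_\gp=\roi/\gp^u$ to a map $R''\rightarrow\roi$, and extend it by the identity on $\roi$. This gives $\lambda\in V\cap\Lambda$ with $\lambda_1=1$, and $\gc\lambda\subset\Lambda(1,\gc)$.
\end{proof}

We call $\lambda\in V\cap\Lambda$ \textit{short} if $0<|\lambda|\leqslant3\rho$.

\subsection{Divisors on an auxiliary abelian variety}\label{s:divisors}

Define
\begin{equation*}
T^\perp=\Big\{(t_1,\dots,t_r)\in T^r:\sum_i\xi_it_i=0\Big\},\qquad A=\Et^r/T^\perp.
\end{equation*}
For $\lambda\in\Lambda$, the homomorphism $(z_i)\mapsto\sum_i\lambda_iz_i$ kills $T^\perp$, so it induces a homomorphism $\lambda:A\rightarrow\Et$. For $\lambda\neq0$ and $P\in\Et$, let $D(\lambda,P)$ be the pullback to $A$ of the divisor $(P)$. With $e_1,\dots,e_r$ the standard basis of $K^r$, we have $\varpi e_i\in\Lambda$, and we put
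\begin{equation*}
D_\infty=\sum_{i=1}^rD(\varpi e_i,0).
\end{equation*}
Its pullback to $\Et^r$ is $\sum_i\mathrm{pr}_i^*(T)$, where $T$ is viewed as a reduced divisor.

We use standard facts on abelian varieties from \cite{Mum70}. A line bundle $\cM$ on $A$ defines a symmetric homomorphism $\phi_\cM:A\rightarrow A^\vee$. Composing with the isogeny $\Et^r\rightarrow A$ and its dual, we get an endomorphism $\Phi(\cM)$ of $\Et^r$. It is additive in $\cM$, and it vanishes if and only if $\cM\in\Pic^0(A)$. For the bundle attached to $D(\lambda,P)$ it is the Hermitian matrix $\lambda^*\lambda$, where $*$ denotes the conjugate transpose. In particular $\Phi(\roi_A(D_\infty))=qI$.

\begin{proposition}\label{p:free}
Let $D_1$ be a sum of $O(u)$ divisors $D(\lambda,P)$ with $\lambda$ short. If $u$ is large enough, the linear system $|D_\infty-D_1|$ has no base point.
\end{proposition}

\begin{proof}
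We first split the class of $D_\infty-D_1$ into effective pieces. We then move the pieces, as in Lefschetz's proof that the square of an ample bundle has no base point.

Let $\Pi$ be the matrix of the orthogonal projection onto $V$, and let $N\geqslant1$ be an integer such that $N\Pi$ has entries in $\roi$. By Lemma \ref{l:lattice} there is a matrix $Y_0$, with rows in $V\cap\Lambda$, such that $Y_0=-\varpi\Pi/2N+O(\rho)$. Put $Y=N\Pi Y_0$. Its rows lie in $V\cap\Lambda$, and
\begin{equation*}
Y=\Pi Y\Pi=-\tfrac12\varpi\Pi+O(\rho).
\end{equation*}
The rows $\mu_1,\dots,\mu_r$ of $X=\varpi I+Y$ lie in $\Lambda$. For large $u$ the matrix $X$ is invertible and $VX=V$. Moreover
\begin{equation*}
\sum_i\mu_i^*\mu_i=X^*X=q(I-\Pi)+(\varpi\Pi+Y)^*(\varpi\Pi+Y).
\end{equation*}
Hence the bundle $\cM=\roi_A(D_\infty-D_1-\sum_iD(\mu_i,0))$ satisfies
\begin{equation*}
\Phi(\cM)=\Pi\,\Phi(\cM)\,\Pi=\tfrac34q\Pi+O(q^{1/2}\rho+u\rho^2).
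\end{equation*}
The error is $o(q)$, so $\Phi(\cM)$ is positive definite on $V$ for large $u$. Diagonalizing it over $K$, we find a basis $\nu_1,\dots,\nu_d$ of $V$ contained in $\Lambda$, and positive integers $n_0,\dots,n_d$, with
\begin{equation}\label{e:diag}
n_0\Phi(\cM)=\sum_{s=1}^dn_s\nu_s^*\nu_s.
\end{equation}

We claim that $\cM$ is algebraically equivalent to $\roi_A(D')$ for an effective divisor $D'$. Let $A_0$ be the reduced identity component of the kernel of $(\nu_s):A\rightarrow\Et^d$. By (\ref{e:diag}), $\phi_\cM$ vanishes on $A_0$. Thus $\cM|_{A_0}\in\Pic^0(A_0)$, and after twisting $\cM$ by an element of $\Pic^0(A)$ we may suppose this restriction trivial. By the symmetry of $\phi_\cM$, the bundle is then trivial on every coset of $A_0$, so it descends to a bundle $\cM'$ on $A/A_0$. By (\ref{e:diag}), a power of $\cM'$ is algebraically equivalent to the pullback of an ample bundle under the isogeny $A/A_0\rightarrow\Et^d$. So $\cM'$ is ample, and an ample bundle on an abelian variety has a non-zero section. This proves the claim.

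For $(x,P_1,\dots,P_r)\in A\times\Et^r$, consider the effective divisor
\begin{equation*}
D_2=t_x^*D'+\sum_{i=1}^rD(\mu_i,P_i),
\end{equation*}
where $t_x$ is translation by $x$. It is algebraically equivalent to $D_\infty-D_1$. The class of $D_2+D_1-D_\infty$ defines a morphism $\psi:A\times\Et^r\rightarrow A^\vee$, which is a translate of a homomorphism. Up to the isogeny $A^\vee\rightarrow\Et^r$, this homomorphism sends the factor $A$ onto $\sum_s\nu_s^*\Et$ and the $i$-th factor $\Et$ onto $\mu_i^*\Et$.

Any $r$ of these $r+1$ factors already surject onto $A^\vee$. Indeed, the $\mu_i$ span $K^r$. The space $V$ together with the $\mu_s$, $s\neq i$, also spans $K^r$, since otherwise the $i$-th coordinate would vanish on $VX^{-1}=V$. It follows that $\psi^{-1}(0)$ is non-empty, and that each of its irreducible components projects onto each of the $r+1$ factors.

Now let $z\in A$. The conditions $z+x\notin\mathrm{supp}\,D'$ and $P_i\neq\mu_i(z)$ define non-empty open subsets of such a component, so they can be satisfied simultaneously. The corresponding $D_2$ belongs to $|D_\infty-D_1|$ and does not pass through $z$.
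\end{proof}

\subsection{Proof of the zero estimate}\label{s:residues}

For $i\geqslant2$ we have $\xi_i\notin K$, so we can fix $\lambda^{(i)}\in V\cap\roi^r$ with $\lambda^{(i)}_i=0$ and $\lambda^{(i)}_1\neq0$. We take $c_2\geqslant0$ to be an upper bound for the $v_\gp(\lambda^{(i)}_1)$.

\begin{proof}[Proof of Theorem \ref{t:zero}]
Suppose that $g_1$ has a pole $y_0$, of order $k_0\leqslant k$. Since $a\leqslant u$, the $\gp$-primary component of $y_0$ has order greater than $p^{u+c_2}$, and no coset $y_i+\Et[\gd]$ meets $T$. Let $\iota_i:\Et\rightarrow A$ be induced by the inclusion of the $i$-th factor, so that $\lambda\circ\iota_i=\lambda_i$ for $\lambda\in\Lambda$. We choose three kinds of divisors.

i) Let $i\geqslant2$. The homomorphism $\Lambda(i,\gd)\rightarrow\Et$ given by $\lambda\mapsto\lambda_1y_0-\lambda_iy_i$ does not vanish at $\varpi\lambda^{(i)}$. By Lemma \ref{l:lattice} it is therefore non-zero at some short $\lambda\in\Lambda(i,\gd)$. The divisor $D(\lambda,\lambda_iy_i)$ contains $\iota_i(y_i+\Et[\gd])$ and does not contain $\iota_1(y_0)$.

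ii) Choose ideals $\gd_0=\roi,\gd_1,\dots,\gd_J=\gd$ with $\gd_s=\gd_{s-1}\gq_s$ and $\gq_s$ prime. By Lemma \ref{l:lattice}, for each $s$ there is a short $\lambda$ with $\lambda_1\in\gd_{s-1}$ and $\lambda_1\notin\gd_s$. The kernel of $\lambda_1$ on $\Et[\gd_s]$ is $\Et[\gd_{s-1}]$. Consider the $N(\gq_s)-1$ divisors $D(\lambda,\lambda_1y_0+P)$ with $0\neq P\in\lambda_1\Et[\gd_s]$. They do not contain $\iota_1(y_0)$, and their union contains $\iota_1(y_0+z)$ for every $z\in\Et[\gd_s]$ outside $\Et[\gd_{s-1}]$.

iii) By Lemma \ref{l:lattice} with $\gc=\roi$, there is a short $\lambda$ with $\lambda_1\notin\gl$. As $\lambda_1$ is separable, the pullback of $D(\lambda,\lambda_1y_0)$ under $\iota_1$ has multiplicity one at $y_0$.

Let $D_1$ be the sum of the divisors in i) and ii), each taken $k$ times, and of the divisor in iii), taken $k_0-1$ times. This is a sum of $O(a+b+1)=O(u)$ terms. By Proposition \ref{p:free} there is a rational function on $A$ with divisor $D_1+D_2-D_\infty$, where $D_2$ is effective and does not contain $\iota_1(y_0)$. Its pullback $\sigma$ to $\Et^r$ is invariant under $T^\perp$, and
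\begin{equation*}
\sigma\in H^0\Big(\Et^r,\roi_{\Et^r}\Big(\sum_i\mathrm{pr}_i^*(T)\Big)\Big)=H^0(\Et,\roi_{\Et}(T))^{\otimes r}.
\end{equation*}

For $t\in T$, let $\res_t$ be the linear form $g\mapsto\mathrm{Res}_t(g\omega)$ on $H^0(\Et,\roi_{\Et}(T))$. It is evaluation at $t$ in a suitable trivialization of the fibre of $\roi_{\Et}(T)$. Since $\omega$ is translation invariant and $\sigma$ is invariant under $T^\perp$, there is a function $\kappa:T\rightarrow\overline{\F}_\ell$ with
\begin{equation*}
(\res_{t_1}\otimes\dots\otimes\res_{t_r})(\sigma)=\kappa\Big(\sum_i\xi_it_i\Big).
\end{equation*}
Let $\sigma_i\in H^0(\Et,\roi_{\Et}(T))$ be obtained from $\sigma$ by applying $\res_0$ in every factor except the $i$-th. Then
\begin{equation}\label{e:residues}
\res_{\eta_it}(\sigma_i)=\kappa(t)\qquad\text{for all $t\in T$ and all $i$.}
\end{equation}

The section $\sigma_i$ is the restriction of the section $\sigma$ to the $i$-th axis. So either it is zero, or its divisor of zeros is $\iota_i^*(D_1+D_2)$. By construction, $\sigma_1$ vanishes to order exactly $k_0-1$ at $y_0$, and to order at least $k$ at the other points of $y_1+\Et[\gd]$. For $i\geqslant2$, the section $\sigma_i$ vanishes to order at least $k$ on all of $y_i+\Et[\gd]$.

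Consequently, the only pole outside $T$ of any of the differentials $\sigma_ig_i\omega$ is a simple pole of $\sigma_1g_1\omega$ at $y_0$. We apply the residue theorem to each of them and add the results. Using (\ref{e:residues}) and (\ref{e:relation}), we obtain
\begin{equation*}
-\mathrm{Res}_{y_0}(\sigma_1g_1\omega)=\sum_{t\in T}\kappa(t)\sum_{i=1}^rg_i(\eta_it)=0.
\end{equation*}
This is impossible, since a simple pole has non-zero residue.
\end{proof}

\section{Non-vanishing modulo \texorpdfstring{$\ell$}{l} in the \texorpdfstring{$\Z_p^2$}{Zp2}-extension}\label{s:density}

We now show that the vanishing of $\widetilde{S}(\chi,Z)$ produces a relation of the form (\ref{e:relation}), and we deduce Theorem \ref{t:A}. Section \ref{s:class} contains the application to class groups.

\subsection{The multipliers}

Let $G_\gp$ be the ray class group of conductor $\gp^\infty$, and let $\Gamma_\gp\cong\Z_p$ be its maximal torsion-free quotient. It is a quotient of $\Gamma$, and the kernel of $\Gamma\rightarrow\Gamma_\gp$ contains the image of $\roi_{\gpb}^\times$ with finite index. We write $[\gb]$ and $[x]$ for the images in $\Gamma_\gp$ of an ideal $\gb$ and of $x\in\roi_\gp^\times$, so that $[\beta]=[\beta\roi]$ for $\beta\in\roi$ prime to $p$. The map $x\mapsto[x]$ has open image, and its kernel is the group of roots of unity in $\roi_\gp^\times$.

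Let $(\gb_1,\eta_1)=(\roi,1),\dots,(\gb_r,\eta_r)$ represent the $\mu_K$-orbits on
\begin{equation*}
\{(\gb,\eta)\in\cB\times\roi_\gp^\times:[\gb][\eta]=1\}.
\end{equation*}
These orbits correspond to the elements of the torsion subgroup of $G_\gp$.

\begin{lemma}\label{l:multipliers}
Each $\eta_i^{-1}$ is an algebraic integer, and $\eta_i\notin K$ for $i\geqslant2$.
\end{lemma}

\begin{proof}
Write $\gb_i^h=\beta\roi$. Then $[\beta\eta_i^h]=1$, so $\eta_i^{-h}$ is $\beta$ times a root of unity. Thus $\eta_i^{-1}$ is an algebraic integer that generates $\gb_i$ in $K(\eta_i)$. If $\eta_i\in K$, then $\gb_i$ is principal, so $\gb_i=\roi$ and $\eta_i\in\mu_K$.
\end{proof}

\subsection{Unbalanced conductors}

\begin{theorem}\label{t:cone}
Assume (\ref{e:hyp}), and let $\chi$ be a character of $\Gamma$ of conductor $\gp^n\gpb^m$.

i) For every $\varepsilon>0$ there is a constant $c$ such that $\cL(\chi)$ is a unit whenever $n\geqslant(3+\varepsilon)m+c$.

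ii) If $G_\gp\cong\Z_p$, there is a constant $c$ such that $\cL(\chi)$ is a unit whenever $n\geqslant2m+c$.

The same statements hold with $n$ and $m$ interchanged.
\end{theorem}

\begin{proof}
Nothing distinguishes $\gp$ from $\gpb$, so the last assertion follows from the others. Let $n'$ and $m'$ be the least multiples of $h$ with $n'\geqslant\max(n,c_0)$ and $m'\geqslant\max(m,c_0)$. We take the modulus $M=fM_p$, where $M_p$ generates $\gp^{n'}\gpb^{m'}$. Let $Z$ generate $\Et[M]$, and let $Z_\gp$ be its $\gp$-primary component. By Proposition \ref{p:criterion}, it suffices to derive a contradiction from $\widetilde{S}(\chi,Z)=0$.

There is a constant $c_3\geqslant c_1$ such that $\chi'=\chi^{p^{m+c_3}}$ factors through $\Gamma_\gp$. Put $j=n-m-c_3$, which we may assume to be at least $3$. The restriction of $\chi'$ to $\roi_\gp^\times$ has conductor $\gp^j$. The closed subgroups of $\Gamma_\gp$ are totally ordered, so the kernel of $\chi'$ in $\Gamma_\gp$ is the image of $1+\gp^j\roi_\gp$.

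Every $(\gb,x)\in I_\chi$ satisfies $\chi'(\gb)\chi'(x)=1$. Hence each $\mu_K$-orbit in $I_\chi$ has exactly one member in the disjoint union of the sets
\begin{equation*}
I_i=\{(\gb_i,x)\in I_\chi:x\equiv\eta_i\bmod\gp^j\},\qquad1\leqslant i\leqslant r.
\end{equation*}
Define rational functions on $\Et$ by
\begin{equation*}
g_i(z)=\sum_{(\gb_i,x)\in I_i}\widetilde{w}_\chi(\gb_i,x)\widetilde{F}_{\gb_i}(z+xZ).
\end{equation*}
For $t\in\Et[\gp^j]$, the point $Z+t$ generates $\Et[M]$ because $j<n'$. If $(\gb_i,x)\in I_i$, then $x(Z+t)=xZ+\eta_it$. Part ii) of Lemma \ref{l:frob} therefore gives
\begin{equation}\label{e:ours}
\sum_{i=1}^rg_i(\eta_it)=0\qquad\text{for all }t\in\Et[\gp^j].
\end{equation}

The function $g_1$ is not constant. Indeed, the term indexed by $x$ has its poles in $-xZ+\Et[\alpha]$, and these cosets are disjoint for distinct $x$ modulo $M$. The term with $x=1$ occurs, and it has a pole by Lemma \ref{l:poles}.

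To prove i), put $a=n'-j$, $b=m'$, $y_i=-\eta_iZ_\gp$ and $\gh=f\alpha\prod_{\gb\in\cB}\gb$. By Lemma \ref{l:poles}, the poles of $g_i$ have order at most $k$ and lie in $y_i+\Et[\gp^a\gpb^b\gh]$. The points $y_i$ have order $p^{n'}>p^j$. We have $a+b=2m+O(1)$ and $j=n-m+O(1)$. So if $n\geqslant(3+\varepsilon)m+c$ with $c$ large, Lemma \ref{l:multipliers} lets us apply Theorem \ref{t:zero} to (\ref{e:ours}), with $u=j$ and with $\varepsilon/2$ in place of $\varepsilon$. It shows that $g_1$ is constant, a contradiction.

In ii) we have $r=1$. The group $(\roi/M)^\times$ has $O(p^{n+m})$ elements and $\chi$ has order $\gg p^n$ on it, so $|I_1|\ll p^m$. Thus $g_1$ is non-constant of degree $O(p^m)$, and by (\ref{e:ours}) it has at least $p^j$ zeros. This forces $n\leqslant2m+O(1)$.
\end{proof}

\begin{corollary}\label{c:density}
Let $\mathfrak{X}(x)$ be the set of characters of $\Gamma$ whose conductor has norm at most $x$. Under (\ref{e:hyp}) we have
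\begin{equation*}
\liminf_{x\rightarrow\infty}\frac{|\{\chi\in\mathfrak{X}(x):\cL(\chi)\text{ is a unit}\}|}{|\mathfrak{X}(x)|}\geqslant\frac12.
\end{equation*}
If $G_\gp\cong\Z_p$, the bound holds with $2/3$ in place of $1/2$.
\end{corollary}

\begin{proof}
The quotient of $\roi_\gp^\times\times\roi_{\gpb}^\times$ by its torsion embeds in $\Gamma$ with finite index. So the number of characters of conductor $\gp^n\gpb^m$ is always $O(p^{n+m})$, and for $n,m\geqslant3$ it equals $Cp^{n+m}$ with a constant $C>0$. Among the characters with $n+m=s$, the proportion covered by part i) of Theorem \ref{t:cone} and its mirror image therefore tends to $2/(4+\varepsilon)$ as $s\rightarrow\infty$. For part ii) it tends to $2/3$. The result follows by summing over $s$ and letting $\varepsilon$ tend to zero.
\end{proof}

\begin{remark}\label{r:open}
i) The condition $G_\gp\cong\Z_p$ holds if $h=1$ and $p\leqslant3$, and for the pairs $(K,p)=(\Q(i),5)$ and $(\Q(\sqrt{-3}),7)$. The constant in part ii) of Theorem \ref{t:cone} is effective. The one in part i) is not, because of the subspace theorem.

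ii) Some restriction on $(n,m)$ is necessary, since a self-dual character of root number $-1$ has infinitely many anticyclotomic twists with vanishing central value, and these have $n=m$. Such twists have density zero, and we expect the limit in Corollary \ref{c:density} to be one. Our method does not give this.
\end{remark}

\subsection{Katz's measure and class groups}\label{s:class}

For a non-trivial character $\chi$ of $\Gamma$, let $K_\chi/K$ be the cyclic extension that it cuts out, and let $K_\chi'$ be the subextension of index $p$.

\begin{corollary}\label{c:class}
Suppose that $\ell$ and $p$ both split in $K$ and that $\ell\nmid6h$. For every $\varepsilon>0$ there is a constant $c$ such that the class numbers of $K_\chi$ and $K_\chi'$ have the same $\ell$-part whenever the conductor $\gp^n\gpb^m$ of $\chi$ satisfies $\max(n,m)\geqslant(3+\varepsilon)\min(n,m)+c$. In particular, this equality holds for a set of $\chi$ of lower density at least $1/2$.
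\end{corollary}

\begin{proof}
Let $\gc$ be the conductor of $\chi$. By \cite[Thm II.4.12]{dS87} there is an integral measure $\mu(\gc)$ on the ray class group of conductor $\gc\gl^\infty$ with the following property. If $\vartheta$ is a Hecke character of type $(-k,0)$, $k\geqslant1$, and conductor dividing $\gc$, then the integral of the $\ell$-adic avatar of $\vartheta^{-1}$ is a unit times
\begin{equation*}
\left(1-\frac{1}{\ell\,\vartheta(\gl)}\right)\frac{(k-1)!\,L_\gc(\vartheta,0)}{\Omega^k}.
\end{equation*}
The first factor is a unit for $k\geqslant2$.

Take an everywhere unramified Hecke character of type $(-|\mu_K|,0)$, and let $\varphi$ be a positive power of it whose $\ell$-adic avatar has trivial reduction. We apply Theorem \ref{t:cone} to $\varphi$ with $f=1$. The Euler factors at $p$ are integral, so $\int(\varphi\chi)^{-1}d\mu(\gc)$ divides $\cL(\chi)$ and is a unit. Hence $\int\chi^{-1}d\mu(\gc)$ is a unit. The same holds for every faithful character of $\Gal(K_\chi/K)$, since all of them have conductor $\gc$.

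Let $F$ be the compositum of $K_\chi$ and the Hilbert class field of $K$, so that $\ell\nmid[F:K]$. Let $F_\infty$ be the compositum of $F$ and the $\Z_\ell$-extension of $K$ unramified outside $\gl$. Let $\mathcal{X}$ be the Galois group of the maximal abelian pro-$\ell$ extension of $F_\infty$ unramified outside the primes above $\gl$. By the main conjecture \cite[Thm 4.1]{Rub91}, together with \cite[III.1.10]{dS87}, the component of $\mathcal{X}$ at a character of $\Gal(F/K)$ of conductor $\gc$ has characteristic ideal generated by the corresponding branch of $\mu(\gc)$. Moreover, $\mathcal{X}$ has no non-zero finite submodule \cite[\S4]{Gre78}.

At the faithful characters of $\Gal(K_\chi/K)$ these branches have unit constant term, so the components of $\mathcal{X}$ vanish. They surject onto the corresponding components of the $\ell$-class group of $F$, because $\Gal(F/K)$ acts trivially on $\Gal(F_\infty/F)$. As $\ell\nmid[F:K]$, the $\ell$-class group of $K_\chi$ has no faithful component, and so it equals that of $K_\chi'$.
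\end{proof}

\section{Non-vanishing modulo \texorpdfstring{$\ell$}{l} for conductor \texorpdfstring{$p^n$}{pn}}\label{s:balanced}

In this last section $p$ is any prime different from $\ell$. We first compare multiplicative and additive translates of cyclic subgroups of $(\roi/p^n)^\times$, and then prove Theorem \ref{t:B}.

\subsection{Translates of cyclic subgroups}

Let $j\geqslant2$ and $n\geqslant2j$. The exponential identifies $U_j/U_n$ with $p^j\roi_p/p^n\roi_p\cong(\Z/p^{n-j})^2$. Put
\begin{equation*}
\mathcal{T}=(p^{n-2j+1}\Z_p+p^{n-j}\roi_p)/p^n\roi_p.
\end{equation*}
This is an additive subgroup of $\roi/p^n$ of order $p^{3j-1}$.

\begin{lemma}\label{l:translates}
Let $H$ be a subgroup of $U_j/U_n$ and let $t\in\mathcal{T}$. Then $(1+t)H=t+H$ as subsets of $\roi/p^n$.
\end{lemma}

\begin{proof}
Write $t=t_0+t_1$ with $t_0\in p^{n-2j+1}\Z_p$ and $t_1\in p^{n-j}\roi_p$. For $z\in p^j\roi_p$ we have $\exp(z)-1-z\in p^{2j-1}\roi_p$, so $t(\exp(z)-1)\equiv t_0z$ modulo $p^n$. Since $t_0z\in p^{n-j+1}\roi_p$, we also have $\exp((1+t_0)z)\equiv\exp(z)+t_0z$. Therefore
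\begin{equation*}
(1+t)\exp(z)\equiv t+\exp((1+t_0)z)\bmod p^n.
\end{equation*}
The lemma follows because raising to the power $1+t_0\in\Z_p^\times$ permutes $H$.
\end{proof}

\subsection{Counting characters}

\begin{theorem}\label{t:balanced}
Assume (\ref{e:hyp}), and suppose that $\ell$ does not divide the orders of the groups $G_n$. There is a constant $C>0$ such that, for all large $n$,
\begin{equation*}
|\{\chi\in\widehat{G}_n:\cL(\chi)\text{ is a unit}\}|\geqslant Cp^{7n/4}.
\end{equation*}
\end{theorem}

\begin{proof}
Take $M=fp^n$, and write a generator of $\Et[M]$ as $Z=Z_p+Z_f$, with $Z_p\in\Et[p^n]$ and $Z_f\in\Et[f]$. Grouping the pairs $(\gb,x)$ by the class of $x\gb$ in $G_n$, we get a function $\mathcal{F}:G_n\rightarrow\overline{\F}_\ell$ with
\begin{equation*}
\widetilde{S}(\chi,Z)=\sum_{s\in G_n}\widetilde{\chi}(s)\mathcal{F}(s)\qquad\text{for all }\chi\in\widehat{G}_n.
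\end{equation*}
The group $U_{c_0}/U_n$ embeds in $G_n$. For $y$ in this subgroup we have $\mathcal{F}(y)=g(yZ_p)$, where
\begin{equation*}
g(z)=\sum_{\substack{x\in(\roi/M)^\times\\x\equiv1\bmod p^n}}\widetilde{\varphi}_{\mathrm{fin}}(x)\widetilde{F}_\roi(z+xZ_f).
\end{equation*}
The terms have disjoint sets of poles. By Lemma \ref{l:poles}, $g$ is non-constant of degree at most $kN(f\alpha)$, and its poles lie in $\Et[f\alpha]$.

Let $j$ be the least integer with
\begin{equation}\label{e:j}
p^{3j-1}>2kN(f\alpha)p^{n-j}.
\end{equation}
Then $j=n/4+O(1)$,and for large $n$ both $j$ and $n-2j$ exceed $c_0$. Let $H\subset U_j/U_n$ be cyclic of order $p^{n-j}$. As $U_{n-1}/U_n$ is not cyclic, it has an element $v\notin H$. Consider the rational function
\begin{equation*}
\Psi(z)=\sum_{y\in H}\big(g(z+yZ_p)-g(z+yvZ_p)\big).
\end{equation*}
It is a signed sum of translates of $g$ by $2|H|$ distinct points of $p$-power order. These translates have disjoint sets of poles, so $\Psi$ is non-constant of degree at most $2kN(f\alpha)p^{n-j}$. It is regular at the $p^{3j-1}$ points $tZ_p$ with $t\in\mathcal{T}$. By (\ref{e:j}), we have $\Psi(tZ_p)\neq0$ for one such $t$.

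Multiplication by $v$ acts on $U_1/U_n$ as addition of $v-1$. Lemma \ref{l:translates} thus gives both $(1+t)H=t+H$ and $(1+t)Hv=t+Hv$. Since $\ell\nmid|G_n|$, Fourier inversion yields
\begin{align*}
0\neq\Psi(tZ_p)&=\sum_{y\in H}\big(\mathcal{F}((1+t)y)-\mathcal{F}((1+t)yv)\big)\\
&=\frac{|H|}{|G_n|}\sum_{\chi|_H=1}\widetilde{S}(\chi,Z)\,\widetilde{\chi}(1+t)^{-1}\left(1-\widetilde{\chi}(v)^{-1}\right).
\end{align*}
So there is a character $\chi_H$ of $G_n$ that is trivial on $H$, is non-trivial on $U_{n-1}$, and satisfies $\widetilde{S}(\chi_H,Z)\neq0$.

The restriction of $\chi_H$ to $U_j/U_n$ has order $p^{n-j}$, so its kernel is exactly $H$. The characters $\chi_H^{Q^i}$ with $i\geqslant0$ have the same kernel as $\chi_H$. By Lemma \ref{l:frob} and Proposition \ref{p:criterion}, each $\cL(\chi_H^{Q^i})$ is a unit. The order of $\chi_H$ on $U_2/U_n$ is $p^{n-2}$, so there are at least $p^{n-2-c_1}$ of these characters.

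Finally, there are $(p+1)p^{n-j-1}$ choices for $H$, and different choices give disjoint sets of characters. The total is at least $p^{2n-j-2-c_1}\gg p^{7n/4}$.
\end{proof}

\begin{thebibliography}{Mum70}

\bibitem[Ban93]{Ban93}
W.~Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

\bibitem[BG06]{BG06}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, New Mathematical Monographs, vol.~4, Cambridge University Press, 2006.

\bibitem[BS20]{BS20}
A.~Burungale and H.-S. Sun, \emph{Quantitative non-vanishing of Dirichlet $L$-values modulo $p$}, Math. Ann. \textbf{378} (2020), 317--358.

\bibitem[dS87]{dS87}
E.~de~Shalit, \emph{Iwasawa theory of elliptic curves with complex multiplication}, Perspectives in Mathematics, vol.~3, Academic Press, 1987.

\bibitem[Fin06]{Fin06}
T.~Finis, \emph{Divisibility of anticyclotomic $L$-functions and theta functions with complex multiplication}, Ann. of Math. \textbf{163} (2006), 767--807.

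\bibitem[Gil85]{Gil85}
R.~Gillard, \emph{Fonctions $L$ $p$-adiques des corps quadratiques imaginaires et de leurs extensions ab\'eliennes}, J. Reine Angew. Math. \textbf{358} (1985), 76--91.

\bibitem[Gre78]{Gre78}
R.~Greenberg, \emph{On the structure of certain Galois groups}, Invent. Math. \textbf{47} (1978), 85--99.

\bibitem[Hid04]{Hid04}
H.~Hida, \emph{Non-vanishing modulo $p$ of Hecke $L$-values}, Geometric aspects of Dwork theory, Walter de Gruyter, 2004, pp.~735--784.

\bibitem[Hsi12]{Hsi12}
M.-L. Hsieh, \emph{On the non-vanishing of Hecke $L$-values modulo $p$}, Amer. J. Math. \textbf{134} (2012), 1503--1539.

\bibitem[HY26]{HY26}
W.~He and X.~Yan, \emph{Cusp distribution and $\ell$-divisibility of cyclotomic $L$-values}, arXiv:2612.21606.

\bibitem[KL]{KL}
D.~Kundu and A.~Lei, \emph{Non-vanishing modulo $p$ of Hecke $L$-values over imaginary quadratic fields}, Israel J. Math.

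\bibitem[Lam15]{Lam15}
J.~Lamplugh, \emph{An analogue of the Washington--Sinnott theorem for elliptic curves with complex multiplication I}, J. Lond. Math. Soc. \textbf{91} (2015), 609--642.

\bibitem[Mum70]{Mum70}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Roh84]{Roh84}
D.~E. Rohrlich, \emph{On $L$-functions of elliptic curves and anticyclotomic towers}, Invent. Math. \textbf{75} (1984), 383--408.

\bibitem[Rub91]{Rub91}
K.~Rubin, \emph{The ``main conjectures'' of Iwasawa theory for imaginary quadratic fields}, Invent. Math. \textbf{103} (1991), 25--68.

\bibitem[Sch87]{Sch87}
L.~Schneps, \emph{On the $\mu$-invariant of $p$-adic $L$-functions attached to elliptic curves with complex multiplication}, J. Number Theory \textbf{25} (1987), 20--33.

\bibitem[Sin87]{Sin87}
W.~Sinnott, \emph{On a theorem of L. Washington}, Ast\'erisque \textbf{147--148} (1987), 209--224.

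\bibitem[Tan26]{Tan26}
T.~Tanaka, \emph{Remarks on non-vanishing modulo $p$ of Hecke $L$-values for imaginary quadratic fields}, arXiv:2611.39345.

\bibitem[Was78]{Was78}
L.~C. Washington, \emph{The non-$p$-part of the class number in a cyclotomic $\Z_p$-extension}, Invent. Math. \textbf{49} (1978), 87--97.

\end{thebibliography}

\end{document}
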